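\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\rm(\alph*)},itemsep=0mm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\Err}{\operatorname{Err}}

\begin{document}

\title{Short proofs of the correlations between prime counting error terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis (RH) and the linear independence of the positive ordinates of the zeros of $\zeta(s)$ (LI), Bhattacharya, Martin, and Simpson found the joint limiting logarithmic distribution of nine error terms of Chebyshev and Mertens type. One consequence is that the errors in $\sum_{n\le x}\Lambda(n)$ and $\sum_{n\le x}\Lambda(n)/n$ agree in sign with logarithmic density about $0.9865$.

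We give short proofs of their theorems from classical facts. Only the explicit formula for $\psi(x)$ is needed, and the limiting distribution is studied directly as a sum of random points on ellipses. We also recover the numerical density, with the same error bound, from two elementary Fourier series and a table of $24$ numbers.
\end{abstract}

\maketitle

\section{Introduction}

Wintner~\cite{W} proved under RH that the normalized error term in the prime number theorem has a limiting distribution on the logarithmic scale. Rubinstein and Sarnak~\cite{RS} used LI to compute with this distribution, and Lamzouri~\cite{Lam} and Lay~\cite{Lay} showed that a translate of it governs the errors in Mertens's theorems. Bhattacharya, Martin, and Simpson~\cite{BMS} then determined how all these error terms vary together.

Their proof starts from nine explicit formulas and applies general theorems of Akbary, Ng, and Shahabi~\cite{ANS}. Absolute continuity is deduced from the decay of a product of Bessel functions, and the support from a greedy selection of zeros. The density $0.9865$ is written as a principal-value double integral, following Feuerverger and Martin~\cite{FM}. That integral is approximated by a sum over about $34{,}000$ lattice points, using the zeros up to height $7500$.

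In this paper we reach the same conclusions by a shorter route:
\begin{itemize}
\item partial summation reduces all nine error terms to that of $\psi(x)$ and one absolutely convergent series;
\item absolute continuity follows from a $2\times2$ Jacobian, and the support is found by giving every zero the same angle up to sign;
\item the Fourier series of a square wave and of $\sin(\alpha|y|)$ replace the principal value, leaving $24$ numbers that can be checked on a calculator.
\end{itemize}
The theorems all belong to~\cite{BMS}, but no result of that paper is used in our proofs. Other borrowed ideas are credited where they occur. A machine-checked proof of RH has recently been reported~\cite{MW}; we have not examined it, and we state RH as a hypothesis wherever we need it.

\subsection{Preliminaries}

\begin{definition}
For each function $f$ below, put $E^f(x)=\bigl(f(x)-M_f(x)\bigr)N_f(x)$. The sums run over integers $2\le n\le x$ or primes $p\le x$.
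\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l|r}
f&f(x)&M_f(x)&N_f(x)&\beta_f\\ \hline
\psi&\sum\Lambda(n)&x&x^{-1/2}&0\\
\theta&\sum\log p&x&x^{-1/2}&-1\\
\Pi&\sum\Lambda(n)/\log n&\li(x)&x^{-1/2}\log x&0\\
\pi&\sum_p1&\li(x)&x^{-1/2}\log x&-1\\ \hline
\psi_r&\sum\Lambda(n)/n&\log x-C_0&x^{1/2}&0\\
\theta_r&\sum(\log p)/p&\log x-C_1&x^{1/2}&1\\
\Pi_r&\sum\Lambda(n)/(n\log n)&\log\log x+C_0&x^{1/2}\log x&0\\
\pi_r&\sum1/p&\log\log x-C_2&x^{1/2}\log x&1\\
\pi_\ell&-\sum\log(1-1/p)&\log\log x+C_0&x^{1/2}\log x&1
\end{array}
\]
The first four functions are \emph{standard}, the last five are \emph{reciprocal}, and $\beta_f$ is the \emph{bias} of~$f$. The constants are Euler's constant $C_0$, $C_1=C_0+\sum_p\frac{\log p}{p(p-1)}$, and $C_2=-C_0+\sum_p\sum_{j\ge2}\frac1{jp^j}$.
\end{definition}

We write $\rho$ for a nontrivial zero of $\zeta(s)$, $\gamma$ for its ordinate, and $\gamma_1\le\gamma_2\le\cdots$ for the positive ordinates with multiplicity. The hypothesis LI says that the $\gamma_k$ are linearly independent over~$\mathbb Q$.

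We use the following classical facts~\cite{MV}. The prime number theorem holds, and $f(x)-M_f(x)\to0$ for every reciprocal~$f$. There are $O(\log(|T|+2))$ ordinates in $[T,T+1]$, and $\gamma_k\sim2\pi k/\log k$. Finally, by \cite[Theorem~12.5 and (10.30)]{MV},
\begin{gather}
\psi(x)-x=-\sum_{|\gamma|\le T}\frac{x^\rho}\rho+O\Bigl(\log x+\frac{x\log^2(xT)}T\Bigr)\qquad(x,T\ge2),\label{explicit}\\
w:=\sum_\rho\frac1{\rho(1-\rho)}=2+C_0-\log4\pi=0.0461914\ldots.\label{w}
\end{gather}

The first two theorems, which are \cite[Theorems~1.4 and~1.6]{BMS}, concern differences of error terms.

\begin{theorem}\label{diff}
Assume RH. If $f$ and $g$ are both standard or both reciprocal, then $E^f(x)-E^g(x)\to\beta_f-\beta_g$. Otherwise
$\limsup_{x\to\infty}|E^f(x)-E^g(x)-(\beta_f-\beta_g)|\le w$.
\end{theorem}

\begin{theorem}\label{persist}\
\begin{enumerate}
\item Unconditionally, $E^\theta<E^\psi$, $E^\pi<E^\Pi$, $E^{\psi_r}<E^{\theta_r}$, and $E^{\Pi_r}<E^{\pi_\ell}<E^{\pi_r}$ for all large~$x$.
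\item Let $\beta_f<\beta_g$ and $N_f\ne N_g$, so that the pair is not covered by~{\rm(a)}. Each of the following is equivalent to RH: $E^f<E^g$ for all large~$x$; $E^g-E^f$ is bounded below; $E^g-E^f$ is bounded above.
\end{enumerate}
\end{theorem}

\subsection{Main results}

\begin{definition}
A function $E\colon[2,\infty)\to\R^d$ has the probability measure $\mu$ as its \emph{limiting logarithmic distribution} if
\[
\lim_{X\to\infty}\frac1{\log X}\int_2^XF(E(x))\,\frac{dx}x=\int F\,d\mu
\]
for every bounded continuous~$F$. The same logarithmic mean of the indicator function of a set is its \emph{logarithmic density}~$\delta$.
\end{definition}

\begin{definition}
Put $a_k=1/(\frac14+\gamma_k^2)$ and $b_k=2\gamma_ka_k$. Let $\omega_1,\omega_2,\dots$ be independent uniform angles, and set
\[
S=\sum_{k\ge1}b_k\sin\omega_k,\qquad D=\sum_{k\ge1}a_k\cos\omega_k.
\]
Both series converge in $L^2$ and almost surely. Let $\mu_2$ be the distribution of
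\[
V_2=\sum_{k\ge1}\Bigl(2\Re\frac{e^{i\omega_k}}{\frac12+i\gamma_k},\ 2\Re\frac{e^{i\omega_k}}{-\frac12+i\gamma_k}\Bigr)=(S+D,\ S-D).
\]
Put $V_1=S+D$, $\eta_1=\Pr(V_1>1)$, and $\eta_2=\Pr(|S|<|D|)$. Thus $\eta_2$ is the probability that the coordinates of $V_2$ have opposite signs.
\end{definition}

The main results are \cite[Theorems~1.12--1.14 and~1.17]{BMS}, together with the estimate obtained in \cite[Section~6]{BMS}.

\begin{theorem}\label{dens}
Assume RH and LI. Let $p_f=\eta_1,\ \frac12,\ 1-\eta_1$ according as $\beta_f=-1,\ 0,\ 1$.
\begin{enumerate}
\item If $\beta_f<\beta_g$, then
\[
\delta(0<E^f<E^g)=p_f,\quad\delta(E^f<0<E^g)=p_g-p_f,\quad\delta(E^f<E^g<0)=1-p_g.
\]
\item If $\beta_f=\beta_g$, and $f,g$ are both standard or both reciprocal, then $E^f$ and $E^g$ are both positive with density $p_f$ and both negative with density $1-p_f$.
\item Let $f$ be standard and $g$ reciprocal, with $\beta_f=\beta_g=0$. Then each of $E^f<0<E^g$ and $E^g<0<E^f$ has density $\eta_2/2$. Each of the other four strict orderings of $0,E^f,E^g$ has density $(1-\eta_2)/4$.
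\end{enumerate}
\end{theorem}

\begin{theorem}\label{joint}
Assume RH and LI. For any two of the nine functions, $(E^f-\beta_f,E^g-\beta_g)$ has a limiting logarithmic distribution.
\begin{enumerate}
\item If $f,g$ are both standard or both reciprocal, this distribution is singular, and its support is the whole line $y=x$.
\item Otherwise it equals $\mu_2$, which is absolutely continuous and has support exactly $\{(x,y)\in\R^2\colon|x-y|\le w\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{value}
Assume RH. Then $|\eta_2-0.013548|<0.00002$.
\end{theorem}

Theorems~\ref{diff} and~\ref{persist} are proved in Sections~\ref{sec:explicit} and~\ref{sec:persist}. Section~\ref{sec:joint}, which does not depend on Section~\ref{sec:persist}, proves Theorems~\ref{dens} and~\ref{joint}. Section~\ref{sec:formula} expands $\eta_2$ in a series, and Section~\ref{sec:calc} evaluates it.

\section{Formulas for the normalized error terms}\label{sec:explicit}

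We first account for the higher prime powers.

\begin{lemma}\label{powers}
Unconditionally, $E^g(x)-E^f(x)\to1$ for $(f,g)=(\theta,\psi)$, $(\pi,\Pi)$, $(\psi_r,\theta_r)$, $(\Pi_r,\pi_r)$. Moreover $0<E^{\pi_r}(x)-E^{\pi_\ell}(x)\ll x^{-1/2}\log x$.
\end{lemma}

\begin{proof}
In the four cases let $\kappa(t)=1$, $1/\log t$, $1/t$, $1/(t\log t)$, so that $1/N_f(x)=\sqrt x\,\kappa(x)$. By the prime number theorem,
$P(t):=\psi(t)-\theta(t)=\theta(\sqrt t)+O(t^{1/3})\sim\sqrt t$.
In the first two cases, $(g-M_g)-(f-M_f)$ equals
\[
\int_2^x\kappa\,dP=\kappa(x)P(x)-\int_2^xP\kappa'\,dt\sim\sqrt x\,\kappa(x).
\]
In the last two cases this difference vanishes at infinity, so it equals
\[
\int_x^\infty\kappa\,dP=-\kappa(x)P(x)-\int_x^\infty P\kappa'\,dt\sim(-1+2)\sqrt x\,\kappa(x).
\]
Finally, $E^{\pi_r}(x)-E^{\pi_\ell}(x)=\sqrt x\log x\sum_{p>x}\sum_{j\ge2}1/(jp^j)$, and the double sum is positive and $O(1/x)$.
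\end{proof}

The next step is the partial summation of Rosser and Schoenfeld~\cite{RoS}. Evaluating the resulting integral as an absolutely convergent sum over zeros is also a known device; see Nicolas~\cite{N}, Ramar\'e~\cite{R}, and Broadbent, Fiori, Kadiri, Ng, and Wilk~\cite{B}.

\begin{proposition}\label{reduce}
Assume RH, and let $H(x)=2\sum_{k\ge1}a_k\cos(\gamma_k\log x)$. Then
\[
E^f(x)-\beta_f=\begin{cases}E^\psi(x)+o(1)&\text{if $f$ is standard,}\\E^\psi(x)+H(x)+o(1)&\text{if $f$ is reciprocal.}\end{cases}
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{powers}, it suffices to treat $\psi_r$, $\Pi_r$, and~$\Pi$. Put $R(t)=\psi(t)-t$. Integrate~\eqref{explicit} against $t^{-2}$ over $[x,y]$, and let first $T$ and then $y$ tend to infinity. This gives
\[
I(x):=-\int_x^\infty\frac{R(t)}{t^2}\,dt=\sum_\rho\frac{x^{\rho-1}}{\rho(1-\rho)}+O\Bigl(\frac{\log x}x\Bigr)=\frac{H(x)+o(1)}{\sqrt x}.
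\]
Since $dI=R(t)t^{-2}\,dt$, partial summation yields
\begin{align*}
\psi_r(x)-M_{\psi_r}(x)&=-\int_x^\infty\frac{dR(t)}t=\frac{R(x)}x+I(x),\\
\Pi_r(x)-M_{\Pi_r}(x)&=-\int_x^\infty\frac{dR(t)}{t\log t}=\frac{R(x)}{x\log x}-\int_x^\infty\Bigl(\frac1{\log t}+\frac1{\log^2t}\Bigr)dI(t),\\
\Pi(x)-\li(x)&=\int_2^x\frac{dR(t)}{\log t}+O(1)=\frac{R(x)}{\log x}+\int_2^x\frac t{\log^2t}\,dI(t)+O(1).
\end{align*}
Integrate by parts once more, using $I(t)\ll t^{-1/2}$. The second line becomes $(R(x)/x+I(x))/\log x+O(x^{-1/2}/\log^2x)$, and the third becomes $R(x)/\log x+O(\sqrt x/\log^2x)$. Now multiply each line by $N_f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}]
Under RH, equation~\eqref{w} says that $\sum_ka_k=w/2$. Hence $|H|\le w$, and Proposition~\ref{reduce} gives the theorem.
\end{proof}

\section{Persistent inequalities}\label{sec:persist}

We use Landau's theorem \cite[Lemma~15.1]{MV}: if $A$ is locally bounded, locally integrable, and eventually nonnegative, then $\int_1^\infty A(x)x^{-s}\,dx$ is singular at its abscissa of convergence, when that is finite. The comparison measure below is the one used by Diamond and Pintz~\cite{DP}.

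\begin{proof}[Proof of Theorem~\ref{persist}]
Part~(a) follows from Lemma~\ref{powers}. In part~(b), RH implies all three statements by Theorem~\ref{diff}, since $w<1$.

Conversely, suppose that $E^g-E^f$ is bounded on one side. By Lemma~\ref{powers}, we may replace $f,g$ by two distinct members of $\{\psi,\Pi,\psi_r,\Pi_r\}$. For $\Re s>1$, put
\[
d\nu(t)=d\Pi(t)-\frac{1-1/t}{\log t}\,dt,\qquad L(s)=\int_1^\infty t^{-s}\,d\nu(t)=\log\frac{(s-1)\zeta(s)}s.
\]
Up to $O(1)$, the functions $E^\psi,E^\Pi,E^{\psi_r},E^{\Pi_r}$ are
\[
\frac1{\sqrt x}\int_1^x\log t\,d\nu,\quad\frac{\log x}{\sqrt x}\int_1^xd\nu,\quad-\sqrt x\int_x^\infty\frac{\log t}t\,d\nu,\quad-\sqrt x\log x\int_x^\infty\frac{d\nu}t.
\]
By Abel's theorem, the last two integrals equal $-L'(1)$ and $L(1)=0$ when $x=1$. Integrating the four expressions against $x^{-s-1/2}$ over $[1,\infty)$ therefore gives
\[
-\frac{L'(s)}s,\qquad-\frac{L'(s)}s+\frac{L(s)}{s^2},\qquad-\frac{L'(s)-L'(1)}{s-1},\qquad-\frac{L'(s)}{s-1}+\frac{L(s)}{(s-1)^2}.
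\]
All four are analytic at every real $s>\frac12$, because $(s-1)\zeta(s)>0$ there. So is the transform $c/(s-\frac12)$ of a constant~$c$. By Landau's theorem, the difference $G$ of the transforms for $g$ and $f$ is analytic throughout $\Re s>\frac12$.

If RH fails, choose a zero $\rho$ with $\Re\rho>\frac12$ that is rightmost on its horizontal line, and let $s\to\rho$ from the right. Then $|L'(s)|\asymp|s-\rho|^{-1}$ and $|L(s)|\asymp\log|s-\rho|^{-1}$. If $L'$ appears in~$G$, its coefficient is $\pm1/(s(s-1))$. If it does not, then $L$ appears with coefficient $\pm s^{-2}$ or $\pm(s-1)^{-2}$. In either case $G$ is unbounded near~$\rho$, a contradiction.
\end{proof}

\section{Distributions and densities}\label{sec:joint}

\subsection{Properties of the pair $(S,D)$}

The vector $(S,D)$ is a sum of independent random points on ellipses. Such sums on convex curves go back to Bohr and to Jessen and Wintner~\cite{JW}. The choice of signs in the next proof also occurs in~\cite{BMS}; using one common angle is what removes the selection of zeros made there.

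\begin{lemma}\label{SD}
Assume RH. The distribution of $(S,D)$ is invariant under changing the sign of either coordinate. It is absolutely continuous, and its support is $\R\times[-\frac w2,\frac w2]$.
\end{lemma}

\begin{proof}
The substitutions $\omega_k\mapsto-\omega_k$ and $\omega_k\mapsto\pi-\omega_k$ give the symmetries.

As a function of $(\omega_1,\omega_2)$, the sum of the first two terms of $(S,D)$ has Jacobian
\[
a_1b_2\sin\omega_1\cos\omega_2-a_2b_1\cos\omega_1\sin\omega_2.
\]
This vanishes only on a null set, away from which the map is a local diffeomorphism. Thus preimages of null sets are null, and the sum of these two terms is absolutely continuous. Adding the independent remainder preserves absolute continuity.

We have $|D|\le\sum_ka_k=\frac w2$. Conversely, fix $s\in\R$ and $|d|<\frac w2$, and choose $\alpha\in(0,\pi)$ with $\frac w2\cos\alpha=d$. The angles $\omega_k=\pm\alpha$ produce the point
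\[
\Bigl(\sin\alpha\sum_k\pm b_k,\ d\Bigr).
\]
Choose each sign in turn to move the first coordinate towards~$s$. Since $b_k\to0$ and $\sum_kb_k=\infty$, the partial sums converge to $(s,d)$. Given $\varepsilon>0$, take $K$ so large that the $K$th of these partial sums is within $\varepsilon$ of $(s,d)$, and that the random terms with $k>K$ have a sum of norm below $\varepsilon$ with probability at least~$\frac12$. By continuity, the sum of the first $K$ random terms is within $2\varepsilon$ of $(s,d)$ with positive probability. By independence, $(s,d)$ lies in the support, which is closed.
\end{proof}

\subsection{The joint distribution}

The following truncation argument is the classical one of~\cite{W,RS}. We include the mean-square estimate on which it rests.

\begin{proposition}\label{nine}
Assume RH and LI. The nine functions $E^f-\beta_f$ have a joint limiting logarithmic distribution. It is that of the vector whose standard coordinates all equal $S+D$ and whose reciprocal coordinates all equal $S-D$.
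\end{proposition}

\begin{proof}
It suffices to use bounded Lipschitz test functions, whose logarithmic means are unaffected by $o(1)$ terms. By Proposition~\ref{reduce}, we need only show that $(E^\psi,E^\psi+H)$ has limiting distribution~$\mu_2$.

Let $E_T(x)=-\sum_{|\gamma|\le T}x^{i\gamma}/\rho$, and let $H_T$ be the part of $H$ with $\gamma_k\le T$. At $x=e^y$, the pair $(E_T,E_T+H_T)$ is the corresponding partial sum of $V_2$, evaluated at $\omega_k=\pi+\gamma_ky$. By LI and the Kronecker--Weyl theorem, these finitely many angles are jointly equidistributed. So the limiting distribution of the pair is that of the random partial sum, which tends to $\mu_2$ as $T\to\infty$. Also $H_T\to H$ uniformly.

For $U>T$ and $y_0\ge1$, majorizing the indicator of $[y_0,y_0+1]$ by $e^{1-(y-y_0)^2}$ gives
\[
\int_{y_0}^{y_0+1}|E_U(e^y)-E_T(e^y)|^2\,dy\ll\sum_{|\gamma|,|\gamma'|>T}\frac{e^{-(\gamma-\gamma')^2/4}}{|\gamma\gamma'|}\ll\sum_{|\gamma|>T}\frac{\log|\gamma|}{\gamma^2}\ll\frac{\log^2T}T.
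\]
Here we used $2/|\gamma\gamma'|\le\gamma^{-2}+\gamma'^{-2}$ and the count of zeros in unit intervals. Let $U\to\infty$. By~\eqref{explicit}, the same bound holds with $E^\psi$ in place of $E_U$, apart from a term $O(y_0^2e^{-y_0})$. Hence the upper logarithmic mean of $|E^\psi-E_T|^2$ is $O(T^{-1}\log^2T)$. By the Cauchy--Schwarz inequality, the effect of the truncation on the mean of a Lipschitz test function tends to~$0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{joint}]
By Proposition~\ref{nine} and the symmetry $D\mapsto-D$, the limit is the distribution of $(V_1,V_1)$ in case~(a) and of $(S+D,S-D)$ in case~(b). Lemma~\ref{SD} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
If a region has a boundary of limiting measure zero, then the density of its preimage exists and equals its limiting measure. By Lemma~\ref{SD}, $V_1$ is symmetric and has no atoms. Thus $E^f>0$ has density $p_f$, and $E^f<0$ has density $1-p_f$. Part~(a) follows because $E^f<E^g$ for all large~$x$, by Theorem~\ref{diff}. In part~(b), the limit is $(V_1+\beta_f,V_1+\beta_f)$, which gives the stated values.

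In part~(c), the limit is $(S+D,S-D)$. The first two orderings divide the event $|S|<|D|$ according to the sign of~$D$. The other four divide $|S|>|D|$ according to the signs of $S$ and~$D$. By Lemma~\ref{SD}, the boundaries are null and each division is into equally likely parts.
\end{proof}

\section{A series for $\eta_2$}\label{sec:formula}

From now on we assume RH, and sums over $m$ or $n$ run over positive odd integers. Since $S$ is typically about fifty times as large as~$D$, we rescale by setting
\[
X=2.7\,S,\qquad Y=135\,D.
\]
Then $|Y|\le135w/2<\pi$ and $\eta_2=\Pr(|X|<|Y|/50)$. For real $m$ and~$n$, symmetry, independence, and the formula $J_0(r)=\Ex e^{ir\cos\omega}$ give
\begin{equation}\label{Phi}
\Phi(m,n):=\Ex\bigl(\cos mX\cos nY\bigr)=\Ex e^{i(mX+nY)}=\prod_{k\ge1}J_0(2\sqrt{z_k}),
\end{equation}
where $4z_k=(2.7mb_k)^2+(135na_k)^2$. The numbers $z_k=z_k(m,n)$ decrease with $k$ and increase with $|m|$ and~$|n|$. Since $a_k^2+b_k^2=4a_k$, we also have
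\begin{equation}\label{uv}
z_k=ua_k+va_k^2,\qquad\text{where}\quad u=(2.7m)^2,\quad v=\tfrac14\bigl((135n)^2-u\bigr).
\end{equation}

Our first lemma does the work of the Poisson summation step in~\cite{RS,FM}.

\begin{lemma}\label{square}
Let $W_m=\frac4{\pi m}\Ex\bigl(\cos(mX)\sin(m|Y|/50)\bigr)$. Then $\eta_2=\sum_mW_m+\Err_1$, where $|\Err_1|<1.8\cdot10^{-6}$.
\end{lemma}

\begin{proof}
The square wave $q(x)=\operatorname{sgn}\sin x=\frac4\pi\sum_m\frac{\sin mx}m$ has uniformly bounded partial sums. Hence $\sum_mW_m$ is the expectation of
\[
\tfrac12\bigl(q(X+|Y|/50)-q(X-|Y|/50)\bigr).
\]
When $|X|+|Y|/50<\pi$, this almost surely equals the indicator of $|X|<|Y|/50$. Otherwise that indicator is~$0$, and the displayed quantity lies in $[-1,1]$. By symmetry,
\[
|\Err_1|\le\Pr\bigl(|S|+|D|\ge\pi/2.7\bigr)\le4\Pr(V_1\ge\pi/2.7).
\]
The inequality $\Ex e^{c\cos\omega}\le e^{c^2/4}$ gives $\Ex e^{\lambda V_1}\le e^{\lambda^2w/2}$. Thus $\Pr(V_1\ge t)\le e^{-t^2/(2w)}$ for $t>0$, and $|\Err_1|\le4e^{-14.65}<1.8\cdot10^{-6}$.
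\end{proof}

\begin{lemma}\label{rows}
For every $m$ we have $|W_m|\le0.08\sup_{n\in\R}|\Phi(m,n)|$. For $m<50$,
\begin{equation}\label{W}
W_m=\frac4{\pi m}\tan\Bigl(\frac{\pi m}{100}\Bigr)\Phi\Bigl(m,\frac m{50}\Bigr)-\frac{800}{\pi^2}\sum_n\frac{\Phi(m,n)}{2500n^2-m^2},
\end{equation}
and the absolute values of the coefficients of $\Phi$ in~\eqref{W} add up to $\frac8{\pi m}\tan\frac{\pi m}{100}$.
\end{lemma}

\begin{proof}
For $|y|\le\pi$, the cosine series of $|y|$ gives
\[
\sin(\alpha|y|)=\Bigl(\frac\pi2-\frac4\pi\sum_n\frac{\cos ny}{n^2}\Bigr)\int_0^\alpha\cos ty\,dt.
\]
By the product-to-sum formula, this is a superposition of cosines with total absolute weight at most $\pi\alpha$. Taking $\alpha=m/50$ and $y=Y$ proves the bound.

For $0<\alpha<1$, the function $h(y)=\tan(\pi\alpha/2)\cos\alpha y-\sin\alpha y$ satisfies $h''=-\alpha^2h$ and $h'(0)=h'(\pi)=-\alpha$. Two integrations by parts give its cosine series on $[0,\pi]$, and hence
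\[
\sin(\alpha|y|)=\tan\frac{\pi\alpha}2\cos\alpha y-\frac{4\alpha}\pi\sum_n\frac{\cos ny}{n^2-\alpha^2}\qquad(|y|\le\pi).
\]
The same substitution proves~\eqref{W}, and $y=0$ gives the sum of the coefficients.
\end{proof}

\section{Calculation and error bounds}\label{sec:calc}

We keep five factors of~\eqref{Phi} and treat the others through the power series of their logarithm. Myerscough~\cite{My} showed how economical this is for one-dimensional races.

\subsection{Constants and Bessel function estimates}

The first six ordinates are approximately
\[
\begin{array}{lll}14.134725142,&21.022039639,&25.010857580,\\30.424876126,&32.935061588,&37.586178159.\end{array}
\]
Put $A_r=\sum_ka_k^r$. For $\rho=\frac12+i\gamma_k$, the numbers $1/\rho$ and $1/\bar\rho$ have sum and product both equal to~$a_k$. Newton's identities therefore give
\[
\sum_\rho\rho^{-2}=A_2-2A_1,\qquad\sum_\rho\rho^{-3}=A_3-3A_2,\qquad\sum_\rho\rho^{-4}=A_4-4A_3+2A_2.
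\]
Lehmer~\cite{Leh} tabulated the left-hand sides to $30$ decimals, and $A_1=w/2$. With $\sigma_r=\sum_{k\ge6}a_k^r$, we obtain the rounded values
\[
\begin{array}{c|cccc}
r&1&2&3&4\\ \hline
A_r&0.023095709&3.7100636\cdot10^{-5}&1.436779\cdot10^{-7}&6.59828\cdot10^{-10}\\
\sigma_r&0.012235516&2.426746\cdot10^{-6}&1.0637\cdot10^{-9}&5.72\cdot10^{-13}
\end{array}
\]
In particular, by~\eqref{uv},
\begin{equation}\label{z6}
z_6\le0.0052m^2+0.0023n^2,\qquad\sum_{k\ge6}z_k\ge0.089m^2+0.011n^2.
\end{equation}

We need two classical facts about $J_0$. The first is the bound $|J_0(x)|\le\sqrt{2/(\pi x)}$ for $x>0$ \cite[Theorem~7.31.2]{Sz}. The second is the product $J_0(x)=\prod_r(1-x^2/j_r^2)$ over its positive zeros, all of which exceed~$2.4$. The product shows that
\[
-\log J_0(2\sqrt z)=z+\tfrac14z^2+\tfrac19z^3+\cdots\qquad(0\le z\le1.44)
\]
has positive coefficients. Since $\sqrt{2/(2.4\pi)}<e^{-0.66}$, it follows that
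\begin{equation}\label{Jbound}
|J_0(2\sqrt z)|\le e^{-\min\{z,\,0.66\}}\qquad(z\ge0).
\end{equation}
Positivity also reduces the next inequality to the case $z=\frac12$, where $J_0(\sqrt2)=0.55913\ldots$:
\begin{equation}\label{Jlog}
0\le-\log J_0(2\sqrt z)-z-\tfrac14z^2\le\tfrac16z^3\qquad(0\le z\le\tfrac12).
\end{equation}

\subsection{Truncating the series}

\begin{lemma}\label{tail}
Discard the terms $W_m$ with $m\ge9$, and for $m\le7$ discard the terms of~\eqref{W} with $n\ge11$. The resulting error $\Err_2$ satisfies $|\Err_2|<1.01\cdot10^{-5}$.
\end{lemma}

\begin{proof}
Suppose that $m\ge m_0>0$, $|n|\ge n_0\ge0$, and $z_6(m_0,n_0)\le0.66$. Apply the square-root bound to the first five factors of~\eqref{Phi}, noting that $b_1\cdots b_5>4.28\cdot10^{-6}$ and $a_1\cdots a_5>1.798\cdot10^{-14}$. Apply~\eqref{Jbound} and~\eqref{z6} to the other factors. We obtain
\[
|\Phi(m,n)|\le\min\bigl\{13.1\,m^{-5/2},\ 11.4\,|n|^{-5/2}\bigr\}\,e^{-0.089m_0^2-0.011n_0^2}.
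\]
By~\eqref{z6}, we may take $(m_0,n_0)=(9,0)$, $(11,0)$, or $(m,11)$ with $m\le7$. By convexity, $\sum_{n\ge11}n^{-c}\le\frac12\int_{10}^\infty t^{-c}\,dt$ for $c>1$. Lemma~\ref{rows} now gives
\[
\sum_{m\ge9}|W_m|\le0.08\cdot13.1\Bigl(\frac{e^{-7.209}}{243}+\frac{e^{-10.769}}{3\cdot10^{3/2}}\Bigr)<3.5\cdot10^{-6}.
\]
For $m\le7$ and $n\ge11$, the coefficient in~\eqref{W} is at most $0.0325/n^2$ in absolute value. These terms therefore contribute at most
\[
0.0325\cdot11.4\cdot\frac{e^{-1.331}}{7\cdot10^{7/2}}\sum_{m\le7}e^{-0.089m^2}<6.6\cdot10^{-6}.\qedhere
\]
\end{proof}

\subsection{Result of the calculation}

\begin{proof}[Proof of Theorem~\ref{value}]
There remain $24$ values of $\Phi$, and $z_6<\frac12$ for all of them by~\eqref{z6}. With $u,v$ as in~\eqref{uv}, put
\[
Q=\sum_{k\ge6}z_k^2=u^2\sigma_2+2uv\sigma_3+v^2\sigma_4,\qquad\tilde\Phi=e^{-u\sigma_1-v\sigma_2-Q/4}\prod_{k=1}^5J_0(2\sqrt{z_k}).
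\]
By~\eqref{Jlog}, we have $|\Phi-\tilde\Phi|\le|\tilde\Phi|z_6Q/6$. Using $J_0(2\sqrt z)=\sum_{j\ge0}(-z)^j/j!^2$, we find the following values of $\tilde\Phi(m,n)$, each to within $10^{-6}$.
\[
\begin{array}{c|rrrrrr}
m&n=m/50&n=1&n=3&n=5&n=7&n=9\\ \hline
1&0.844621&0.708888&0.099013&-0.068225&-0.005655&-0.001147\\
3&0.210018&0.171736&0.007283&-0.022537&-0.000924&-0.000522\\
5&0.009108&0.006488&-0.003152&-0.001879&0.000048&-0.000069\\
7&-0.000119&-0.000140&-0.000140&-0.000008&0.000001&0.000002
\end{array}
\]
For example,
\[
\tilde\Phi(3,1)\approx e^{-0.816562}\cdot0.604957\cdot0.835624\cdot0.886910\cdot0.925283\cdot0.936699.
\]
In the four rows, $10^6|\tilde\Phi|z_6Q/6$ is less than $7$, $18$, $16$, and $3$ respectively. Thus every entry is within $2\cdot10^{-5}$ of~$\Phi$. By Lemma~\ref{rows}, using the table in place of $\Phi$ causes an error $\Err_3$ with
\[
|\Err_3|\le2\cdot10^{-5}\sum_{m\le7}\frac8{\pi m}\tan\frac{\pi m}{100}<6.5\cdot10^{-6}.
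\]
Substituted into~\eqref{W}, the four rows contribute
\[
0.0105386+0.0028412+0.0001687+0.0000003=0.0135488,
\]
with a total rounding error below $2\cdot10^{-7}$. Together with Lemmas~\ref{square} and~\ref{tail}, this gives
\[
|\eta_2-0.0135488|<(1.8+10.1+6.5+0.2)\cdot10^{-6}<1.9\cdot10^{-5},
\]
and hence $|\eta_2-0.013548|<2\cdot10^{-5}$.
\end{proof}

\end{document}
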